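\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\so}{\mathbb S^1}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\na}{\nabla}
\newcommand{\cur}{\mathbf j}
\newcommand{\hW}{\widehat W}
\newcommand{\step}[2]{\smallskip\noindent{\it Step #1.} #2\\}

\title{Critical points with semi-stiff boundary conditions\\ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be a bounded simply connected planar domain of class $C^{1,\beta}$. Under two nondegeneracy assumptions, Lamy and Mironescu proved that the Ginzburg-Landau energy has, for small $\ve$, critical points among the maps with modulus one and given degree on $\po$. We give a short and self-contained proof, for any number of vortices of degrees $\pm1$. It consists in minimizing the maximum of a penalized energy over a finite dimensional family of explicit deformations. The linearized Ginzburg-Landau operator is not used.
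\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2\simeq\C$ be bounded, simply connected and of class $C^{1,\beta}$, $0<\beta<1$. Consider the energy
\[
E_\ve(u)=\frac12\int_\Om|\na u|^2+\frac1{4\ve^2}\int_\Om(1-|u|^2)^2
\]
on the set $\mathcal E:=\{u\in H^1(\Om;\C);\ |u|=1\text{ on }\po\}$. The degree is well defined and continuous on $H^{1/2}(\po;\so)$ \cite[Appendix]{bgp}, and we write $\mathcal E_d$ for the maps in $\mathcal E$ whose trace has degree $d$. We call $u\in\mathcal E$ a critical point if $\frac{d}{dt}E_\ve(u^t)|_{t=0}=0$ for every $C^1$ curve $t\mapsto u^t\in H^1$ which lies in $\mathcal E$ and satisfies $u^0=u$. The curves $u+t\xi$, $\xi\in H^1_0$, and $e^{it\zeta}u$, $\zeta\in C^1(\overline\Om;\R)$, give the weak form of the semi-stiff problem
\[
-\Delta u=\ve^{-2}(1-|u|^2)u\ \text{ in }\Om,\qquad |u|=1\ \text{ and }\ u\wedge\partial_\nu u=0\ \text{ on }\po.
\]
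When $d\ne0$, the infimum of $E_\ve$ on $\mathcal E_d$ is not attained. Critical points of degree one were obtained for large $\ve$ in \cite{bmrs}. We are concerned with the result of Lamy and Mironescu \cite{lm} for small $\ve$, which we now recall.

Fix $d_1,\dots,d_k\in\{-1,1\}$ and set $d:=\sum d_j$. To distinct points $a=(a_1,\dots,a_k)$ of $\Om$ and a datum $g:\po\to\so$ of degree $d$ correspond a canonical harmonic map $u_{*,a,g}$ and a renormalized energy $W(a,g)$ \cite{bbh}. The minimum $\hW(a)$ of $W(a,\cdot)$ is attained at a datum $g^a$ \cite{lr}. Formulas for these objects are given in Section \ref{sre}. The first assumption is
\begin{itemize}
\item[\it (ND1)] some $a^0$ is a nondegenerate critical point of $W(\cdot,g^0)$, where $g^0:=g^{a^0}$.
\end{itemize}
For small $\psi\in C^{1,\beta}(\po;\R)$, the function $W(\cdot,g^0e^{i\psi})$ then has a unique critical point $a(\psi)$ near $a^0$. Let $U_*(\psi):=u\wedge\partial_\nu u$, where $u=u_{*,a(\psi),g^0e^{i\psi}}$. This belongs to the space $\dot C^\beta$ of $C^\beta$ functions on $\po$ with zero mean. The second assumption is
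\begin{itemize}
\item[\it (ND2)] $DU_*(0):C^{1,\beta}(\po;\R)/\R\to\dot C^\beta$ is onto.
\end{itemize}

\begin{theorem}[{\cite[Theorems 1.1 and 8.1]{lm}}]\label{tlm}
If (ND1) and (ND2) hold, then $E_\ve$ has a critical point in $\mathcal E_d$ for every sufficiently small $\ve$.
\end{theorem}

A few lines of linear algebra (Lemma \ref{lnd}) reduce Theorem \ref{tlm} to the following statement, which also locates the vortices.

\begin{theorem}\label{tmain}
Let $a^0$ be a nondegenerate critical point of $\hW$. Then, for every sufficiently small $\ve$, $E_\ve$ has a critical point $u_\ve\in\mathcal E_d$. As $\ve\to0$, we have $u_\ve\to u_{*,a^0,g^0}$ in $H^1_{loc}(\overline\Om\setminus\{a^0_1,\dots,a^0_k\})$.
\end{theorem}

We know of two earlier approaches. In \cite{lm}, the construction of Pacard and Rivi\`ere \cite{pr} for the Dirichlet problem is made uniform in the datum, and the datum is then adjusted by a Leray-Schauder argument. Rodiac \cite{rod} adapts the Lyapunov-Schmidt reduction of del Pino, Kowalczyk and Musso \cite{dkm}. For smooth $\Om$, his theorem contains the existence statement of Theorem \ref{tmain}. It also covers degenerate situations and multiply connected domains, which we do not treat. Both approaches rest on the nondegeneracy of the radial vortex and on estimates for the linearized equation in weighted spaces, uniform in $\ve$. Our contribution is a proof which needs neither, and which involves no estimate for solutions of the equation.

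Here is the idea. Let $Y$ be the space of unstable directions of $\hW$ at $a^0$. For small $y\in Y$, an explicit linear operator $T_y$ displaces the vortices of a map by $y$. A weakly continuous functional $\ell(u)\in Y$ measures such displacements. The function
\[
F_\ve(y,u):=E_\ve(u)+K|\ell(u)-y|^2
\]
has the same critical points as $E_\ve$, since $\partial_yF_\ve=0$ forces $y=\ell(u)$. We minimize
\[
G_\ve(v):=\max_y F_\ve(y,T_yv)
\]
locally, by the direct method. Up to a smooth phase, $T_y$ is a translation near the vortices, so it does not change the energy of the cores, whatever their shape. This makes $y\mapsto F_\ve(y,T_yv)$ strictly concave at a minimizer $v$. The maximum is thus attained at a single $y$, and it follows that $(y,T_yv)$ is a critical point of $F_\ve$.

Several ingredients come from earlier work. Producing local minimizers from a limiting energy is the method of Kohn and Sternberg \cite{ks}. Penalizing the unstable directions is an idea of White \cite{wh}. De Philippis and Pigati \cite{dpp} use it within the minimax scheme of Jerrard and Sternberg \cite{js}, together with a gradient flow; see also \cite{ll} for minimax solutions of the Dirichlet problem. Maximizing first in the concave variables is the classical saddle point reduction \cite{am}, and we differentiate the maximum as in \cite{dan}. Moving vortices by a local translation and a change of phase is a device of Sandier and Serfaty \cite{ss}, \cite{se}. Finally, the one result we need from Ginzburg-Landau theory is the well-known expansion of the energy in Proposition \ref{pen}, and we include its proof.

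The paper is organized as follows. Section \ref{sre} gives formulas for the renormalized energies and deduces Theorem \ref{tlm} from Theorem \ref{tmain}. Section \ref{sen} states the expansion of the energy, which is proved in the Appendix. In Section \ref{smove} we define $T_y$ and $\ell$. Theorem \ref{tmain} is proved in Section \ref{sex}.

\subsection*{Notation}
\begin{enumerate}
\item We write $\D(x,r)$ for open discs, $C(x,r)$ for circles, and $\D:=\D(0,1)$. We set $\Om_r(a):=\Om\setminus\bigcup_j\overline\D(a_j,r)$.
\item $e_\ve(u)$ is the integrand of $E_\ve(u)$, and $E_\ve(u;A):=\int_Ae_\ve(u)$.
\item $\cur(u):=u\wedge\na u=\operatorname{Im}(\overline u\,\na u)$ is the current of $u$, and $\na^\perp:=(-\partial_2,\partial_1)$.
\item $o(1)$ always refers to the limit $\ve\to0$, and constants $C$ do not depend on $\ve$.
\end{enumerate}

\tableofcontents

\section{Renormalized energies and nondegeneracy}\label{sre}

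If $|m|=1$, then $\na(mw)=m(\na w+iw\,\cur(m))$, and therefore
\begin{equation}\label{prod}
e_\ve(mw)=e_\ve(w)+\cur(m)\cdot\cur(w)+\tfrac12|w|^2|\na m|^2,\qquad \cur(mw)=\cur(w)+|w|^2\cur(m).
\end{equation}
Let $\varphi:\Om\to\D$ be a conformal representation. It extends to a $C^{1,\beta}$ diffeomorphism of the closures \cite[Theorems 3.5 and 3.6]{pom}. Given distinct points $a_1,\dots,a_k\in\Om$, set
\[
M_a:=\prod_j\Big(\frac{\varphi-\varphi(a_j)}{1-\overline{\varphi(a_j)}\,\varphi}\Big)^{d_j},\qquad u_a:=\frac{M_a}{|M_a|},\qquad \Phi_a:=\log|M_a|.
\]
Then
\begin{equation}\label{phi}
\cur(u_a)=\na^\perp\Phi_a,\qquad \Delta\Phi_a=2\pi\sum_jd_j\delta_{a_j}\ \text{ in }\Om,\qquad\Phi_a=0\ \text{ on }\po.
\end{equation}
On $\po$ we thus have $u_a\wedge\partial_\nu u_a=0$ and $u_a\wedge\partial_\tau u_a=\partial_\nu\Phi_a$. The second identity is the one that defines $g^a$ in \cite{lm}, up to a constant factor. We may therefore take $g^a:=u_a|_{\po}$.

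Near $a_j$, with $\theta_j$ the polar angle about $a_j$, we have
\begin{equation}\label{loc}
u_a=e^{i(d_j\theta_j+H_j)},\qquad\Phi_a=d_j\log|x-a_j|+R_j,
\end{equation}
where $H_j$ and $R_j$ are harmonic in $x$ and smooth in $(x,a)$. An integration by parts gives
\begin{equation}\label{what}
\lim_{r\to0}\Big(\frac12\int_{\Om_r(a)}|\na u_a|^2-k\pi\log\frac1r\Big)=-\pi\sum_jd_jR_j(a_j)=:\hW(a),
\end{equation}
which is a smooth function of $a$. We also have
\begin{equation}\label{orth}
\lim_{r\to0}\int_{\Om_r(a)}\cur(u_a)\cdot\na\psi=0,\qquad\forall\,\psi\in W^{1,1}(\Om;\R).
\end{equation}
Indeed, replace $\Phi_a$ by $d_j\log r+R_j$ in each $\D(a_j,r)$. The new function is Lipschitz and vanishes on $\po$, so its $\na^\perp$ is orthogonal to $\na\psi$. Hence the integral in \eqref{orth} equals $-\sum_j\int_{\D(a_j,r)}\na^\perp R_j\cdot\na\psi$, which tends to $0$.

We identify $\psi\in C^{1,\beta}(\po;\R)$ with its harmonic extension, which belongs to $C^{1,\beta}(\overline\Om)$. If $g=g^ae^{i\psi}$, then the canonical harmonic map is $u_{*,a,g}=u_ae^{i\psi}$, and $W(a,g)$ is the limit in \eqref{what} with $u_{*,a,g}$ in place of $u_a$ \cite[Chapter I]{bbh}. From \eqref{prod} and \eqref{orth} we recover the following formulas of \cite{lm}:
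\begin{equation}\label{wsplit}
W(a,g)=\hW(a)+\frac12\int_\Om|\na\psi|^2,\qquad u_{*,a,g}\wedge\partial_\nu u_{*,a,g}=\partial_\nu\psi.
\end{equation}

\begin{lemma}\label{lnd}
If (ND1) and (ND2) hold, then $a^0$ is a nondegenerate critical point of $\hW$.
\end{lemma}

\begin{proof}
Let $X:=C^{1,\beta}(\po;\R)/\R$. For $a$ near $a^0$, write $g^a=g^0e^{i\psi_a}$, where $a\mapsto\psi_a$ is smooth and $\psi_{a^0}=0$. By \eqref{wsplit},
\[
W(a,g^0e^{i\psi})=\hW(a)+\frac12\int_\Om|\na(\psi-\psi_a)|^2,\qquad U_*(\psi)=\partial_\nu(\psi-\psi_{a(\psi)}).
\]
In particular, $\na\hW(a^0)=0$. Set $Q:=\na^2\hW(a^0)$, $P:=D_a\psi_a|_{a=a^0}$ and $S:=Da(0)$. Define $P^*:X\to\R^{2k}$ by $P^*\xi\cdot h=\int_\Om\na\xi\cdot\na(Ph)$. The Hessian of $W(\cdot,g^0)$ at $a^0$ is $Q+P^*P$, and it is invertible by {\it (ND1)}. Differentiating the equation $\na_aW(a(\psi),g^0e^{i\psi})=0$ and the formula for $U_*$, we find
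\[
(Q+P^*P)S=P^*,\qquad DU_*(0)=\partial_\nu\circ(\mathrm{Id}-PS).
\]
Since $\partial_\nu:X\to\dot C^\beta$ is injective, {\it (ND2)} implies that $\mathrm{Id}-PS$ maps $X$ onto $X$. As $PS$ has finite rank, $\mathrm{Id}-PS$ is injective as well.

Assume that $Qh=0$. Then $(Q+P^*P)h=P^*Ph=(Q+P^*P)SPh$, so that $h=SPh$. Hence $(\mathrm{Id}-PS)Ph=0$. This gives $Ph=0$, and finally $h=0$.
\end{proof}

\section{The energy near the limiting map}\label{sen}

From now on $a^0$ is a nondegenerate critical point of $\hW$, and $u_*:=u_{a^0}$. Let $Y\subset\R^{2k}$ be the sum of the negative eigenspaces of $\na^2\hW(a^0)$, and let $\Pi$ be the orthogonal projection onto $Y$. Fix $K>0$ such that $\na^2\hW(a^0)+2K\Pi$ is positive definite. Then fix $\rho>0$ so small that the discs $\overline\D(a_j^0,5\rho)$ are disjoint and contained in $\Om$, and that
\begin{equation}\label{strict}
\hW(b)+K|\Pi(b-a^0)|^2>\hW(a^0)\qquad\text{if }\ 0<\max_j|b_j-a_j^0|<2\rho.
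\end{equation}
Set $\omega:=\Om_\rho(a^0)$ and, for $\delta>0$,
\[
\mathcal U:=\{v\in\mathcal E;\ \|v-u_*\|_{H^1(\omega)}\le\delta\}.
\]
This set is sequentially weakly closed in $H^1(\Om)$, because the trace operator is compact with values in $L^2(\po)$.

We call a family $(v_\ve)\subset H^1(\Om)$ {\it well prepared} if
\[
v_\ve\rightharpoonup u_*\ \text{ in }W^{1,3/2}(\Om)\qquad\text{and}\qquad E_\ve(\overline{u_*}\,v_\ve;\Om_r(a^0))\to0,\quad\forall\,r>0.
\]
In this case $v_\ve\to u_*$ in $H^1(\Om_r(a^0))$ for each $r$. Since $W^{1,3/2}(\Om)$ embeds compactly into $L^4(\Om)$, we also note that
\begin{equation}\label{weak}
v_\ve\rightharpoonup v\ \text{ in }W^{1,3/2}(\Om)\quad\Longrightarrow\quad\cur(v_\ve)\rightharpoonup\cur(v)\ \text{ and }\ |v_\ve|^2\to|v|^2\ \text{ in }L^1(\Om).
\end{equation}

The next result is a local form of the expansion of the energy found in \cite{bbh}, \cite{cj}, \cite{lx}, \cite{ap}. It does not use the fact that $a^0$ is critical. Its proof is in the Appendix.

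\begin{proposition}\label{pen}
There exist $\delta>0$ and $\gamma\in\R$ such that the following holds, with $c_\ve:=k(\pi|\log\ve|+\gamma)$.

(i) Some well prepared family $(\widetilde v_\ve)\subset\mathcal U$ satisfies $E_\ve(\widetilde v_\ve)=c_\ve+\hW(a^0)+o(1)$.

(ii) Let $v_\ve\in\mathcal U$ satisfy $E_\ve(v_\ve)\le c_\ve+C$ along a sequence $\ve\to0$. Then there are points $b_j\in\D(a_j^0,2\rho)$ and $\psi\in W^{1,3/2}(\Om;\R)$ such that, along a subsequence, $v_\ve\rightharpoonup u_be^{i\psi}$ in $W^{1,3/2}(\Om)$ and
\begin{equation}\label{lower}
E_\ve(v_\ve)\ge c_\ve+\hW(b)+E_\ve(\overline{u_b}\,v_\ve;\Om_r(b))-o(1),\qquad\forall\,r>0.
\end{equation}
\end{proposition}

\section{Moving the vortices}\label{smove}

Choose $\chi_j\in C_c^\infty(\D(a_j^0,3\rho))$ equal to $1$ on $\D(a_j^0,2\rho)$, and let $\zeta_j(x):=\chi_j(x)(x-a_j^0)\in\C$. We measure the displacement of the vortices by
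\[
\ell(v):=\Pi\big(p_1(v),\dots,p_k(v)\big),\qquad\text{where }\ p_j(v):=-\frac{d_j}{2\pi}\int_\Om\cur(v)\cdot\na^\perp\zeta_j\in\C\simeq\R^2.
\]
By \eqref{weak}, $\ell$ is sequentially weakly continuous on $W^{1,3/2}(\Om)$. Since $\cur(u_be^{i\psi})=\na^\perp\Phi_b+\na\psi$, equation \eqref{phi} gives
\begin{equation}\label{ell}
\ell(u_be^{i\psi})=\Pi(b-a^0)\qquad\text{if }b_j\in\D(a_j^0,2\rho)\text{ for all }j\text{ and }\psi\in W^{1,3/2}(\Om;\R).
\end{equation}

For $y=(y_1,\dots,y_k)\in Y$, let $\sigma_y(x):=x+\sum_j\chi_j(x)y_j$. Fix a closed ball $B\subset Y$ about $0$, of radius less than $\rho$. We take it so small that $\sigma_y$ is a diffeomorphism of $\overline\Om$ for $y\in B$, and that $y\mapsto\hW(a^0+y)$ has negative definite Hessian on $B$. (If $Y=\{0\}$, then $B=\{0\}$.) Set
\[
m_y:=\overline{u_*}\;(u_{a^0+y}\circ\sigma_y),\qquad T_yv:=(m_yv)\circ\sigma_y^{-1}.
\]
Then $T_0=\mathrm{Id}$ and $T_yu_*=u_{a^0+y}$. Near $a_j^0$, $\sigma_y$ is the translation by $y_j$, so by \eqref{loc} the singular factors in $m_y$ cancel. Near $\po$, $\sigma_y$ is the identity. Thus $m_y(x)$ is smooth on $B\times\Om$, and $y\mapsto m_y$ is smooth with values in $C^1(\overline\Om;\so)$. It follows that $T_y$ is a $\C$-linear automorphism of $H^1(\Om)$ which maps $\mathcal E$ onto $\mathcal E$. For each $v$, the map $y\mapsto T_yv\in H^1$ is continuous.

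Let, more generally, $u=(mv)\circ\sigma^{-1}$, where $m\in C^1(\overline\Om;\so)$ and $\sigma$ is an orientation preserving diffeomorphism of $\overline\Om$. Set $A:=\det D\sigma\,(D\sigma)^{-1}(D\sigma)^{-T}$. A change of variables gives
\begin{equation}\label{cv1}
\begin{split}
E_\ve(u)-E_\ve(v)={}&\int_\Om\Big[\frac12(A-\mathrm{Id})\na v\cdot\na\overline v+(\det D\sigma-1)\frac{(1-|v|^2)^2}{4\ve^2}\Big]\\
&+\int_\Om A\,\cur(m)\cdot\Big(\cur(v)+\frac12|v|^2\cur(m)\Big)
\end{split}
\end{equation}
and
\begin{equation}\label{cv2}
p_j(u)=-\frac{d_j}{2\pi}\int_\Om\big(\cur(v)+|v|^2\cur(m)\big)\cdot\na^\perp(\zeta_j\circ\sigma).
\end{equation}
In particular, $E_\ve(T_yv)$ and $\ell(T_yv)$ are smooth functions of $(y,v)\in B\times H^1(\Om)$.

\begin{lemma}\label{lmove}
If $(v_\ve)$ is well prepared, then, as functions of $y$,
\[
E_\ve(T_yv_\ve)-E_\ve(v_\ve)\to\hW(a^0+y)-\hW(a^0)\quad\text{and}\quad\ell(T_yv_\ve)\to y\qquad\text{in }C^2(B).
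\]
\end{lemma}

\begin{proof}
Take $m=m_y$, $\sigma=\sigma_y$ and $v=v_\ve$ in \eqref{cv1} and \eqref{cv2}. Since $D\sigma_y=\mathrm{Id}$ outside $\omega$, the first integral in \eqref{cv1} is an integral over $\omega$. There, $v_\ve\to u_*$ in $H^1$ and the potential energy tends to $0$. In view of \eqref{weak}, both right-hand sides are finite sums of terms $\int q_yf_\ve$, where $y\mapsto q_y\in L^\infty$ is smooth and independent of $\ve$, and $f_\ve$ converges weakly in $L^1$. These terms converge pointwise and are bounded in $C^3(B)$, so they converge in $C^2(B)$. The limits are the right-hand sides of \eqref{cv1} and \eqref{cv2} with $v=u_*$.

The limit of $\ell(T_yv_\ve)$ is therefore $\ell(u_{a^0+y})$, which equals $y$ by \eqref{ell}. To identify the other limit, we perform the change of variables \eqref{cv1} on $\Om_r(a^0)$, which $\sigma_y$ maps onto $\Om_r(a^0+y)$ for small $r$. By \eqref{what}, the limit equals
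\[
\lim_{r\to0}\Big(\frac12\int_{\Om_r(a^0+y)}|\na u_{a^0+y}|^2-\frac12\int_{\Om_r(a^0)}|\na u_*|^2\Big)=\hW(a^0+y)-\hW(a^0).\qedhere
\]
\end{proof}

\section{Existence of critical points}\label{sex}

\begin{proof}[Proof of Theorem \ref{tmain}]
As in the introduction, let
\[
F_\ve(y,u):=E_\ve(u)+K|\ell(u)-y|^2,\qquad G_\ve(v):=\max_{y\in B}F_\ve(y,T_yv).
\]

\step{1}{$G_\ve$ has a minimizer $v_\ve$ in $\mathcal U$.}
Each function $v\mapsto F_\ve(y,T_yv)$ is sequentially weakly lower semicontinuous on $H^1(\Om)$, hence so is $G_\ve$. Moreover, $G_\ve\ge E_\ve$ is coercive. Thus a minimizer exists. Since $G_\ve(\alpha v)=G_\ve(v)$ for $\alpha\in\so$, we may choose it such that
\begin{equation}\label{norm}
\|v_\ve-u_*\|_{H^1(\omega)}\le\|\alpha v_\ve-u_*\|_{H^1(\omega)},\qquad\forall\,\alpha\in\so.
\end{equation}

\step{2}{The family $(v_\ve)$ is well prepared.}
We have $\hW(a^0+y)\le\hW(a^0)$ on $B$. Hence Proposition \ref{pen} (i) and Lemma \ref{lmove} give
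\[
E_\ve(v_\ve)+K|\ell(v_\ve)|^2\le G_\ve(v_\ve)\le G_\ve(\widetilde v_\ve)=c_\ve+\hW(a^0)+o(1).
\]
Given any sequence $\ve\to0$, we apply Proposition \ref{pen} (ii) and \eqref{ell}. Along a subsequence, we have $v_\ve\rightharpoonup u_be^{i\psi}$ and, for every $r>0$,
\[
\hW(b)+K|\Pi(b-a^0)|^2+\limsup_{\ve\to0}E_\ve(\overline{u_b}\,v_\ve;\Om_r(b))\le\hW(a^0).
\]
By \eqref{strict}, $b=a^0$ and the $\limsup$ vanishes. Consequently $\psi$ is constant and $e^{-i\psi}v_\ve\to u_*$ in $H^1(\omega)$. By \eqref{norm}, $e^{i\psi}=1$. Since the sequence was arbitrary, the whole family is well prepared.

\step{3}{Definition of $u_\ve$.}
By Lemma \ref{lmove}, $F_\ve(y,T_yv_\ve)-E_\ve(v_\ve)\to\hW(a^0+y)-\hW(a^0)$ in $C^2(B)$. For small $\ve$, the function $y\mapsto F_\ve(y,T_yv_\ve)$ is therefore strictly concave, and its unique maximum point $y_\ve$ tends to $0$. Set $u_\ve:=T_{y_\ve}v_\ve\in\mathcal E$. Then
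\[
u_\ve=u_{a^0+y_\ve}+T_{y_\ve}(v_\ve-u_*)\to u_*\quad\text{in }H^1(\Om_r(a^0)),\qquad\forall\,r>0.
\]
By the continuity of the degree, $u_\ve\in\mathcal E_d$ for small $\ve$. We now fix $\ve$ so small that, in addition, $y_\ve$ is interior to $B$ and $\|v_\ve-u_*\|_{H^1(\omega)}<\delta$.

\step{4}{The first variation of $G_\ve$.}
Let $t\mapsto v^t\in\mathcal E$ be continuous in $H^1$, with $v^0=v_\ve$. Assume that $f(y,t):=F_\ve(y,T_yv^t)$ is of class $C^1$. We claim that
\begin{equation}\label{first}
\frac d{dt}\Big|_{t=0}F_\ve(y_\ve,T_{y_\ve}v^t)=0.
\end{equation}
Indeed, let $y^t$ maximize $f(\cdot,t)$ on $B$. Since $y_\ve$ is the only maximum point of $f(\cdot,0)$, we have $y^t\to y_\ve$ as $t\to0$. For small $t$, $v^t$ belongs to $\mathcal U$, and thus
\[
f(y^t,t)=G_\ve(v^t)\ge G_\ve(v_\ve)\ge f(y^t,0).
\]
By the mean value theorem, $t\,\partial_tf(y_\ve,0)+o(t)\ge0$ for both signs of $t$. This proves \eqref{first}.

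\step{5}{Conclusion.}
Given $h\in Y$, first take $v^t:=T_{y_\ve}^{-1}T_{y_\ve+th}v_\ve$. Then $T_yv^t=(mv_\ve)\circ\sigma^{-1}$, where $m$ and $\sigma$ depend smoothly on $(y,t)$ in $C^1(\overline\Om)$. By \eqref{cv1} and \eqref{cv2}, $f$ is smooth. From \eqref{first} and from the maximality of $y_\ve$, respectively, we obtain
\[
\frac d{dt}\Big|_{t=0}F_\ve(y_\ve,T_{y_\ve+th}v_\ve)=0\qquad\text{and}\qquad\frac d{dt}\Big|_{t=0}F_\ve(y_\ve+th,T_{y_\ve+th}v_\ve)=0.
\]
Subtracting, we find $2K(\ell(u_\ve)-y_\ve)\cdot h=0$. Hence $\ell(u_\ve)=y_\ve$.

Finally, let $t\mapsto u^t\in\mathcal E$ be any $C^1$ curve with $u^0=u_\ve$, and take $v^t:=T_{y_\ve}^{-1}u^t$. Then \eqref{first} reads
\[
0=\frac d{dt}\Big|_{t=0}\big(E_\ve(u^t)+K|\ell(u^t)-\ell(u_\ve)|^2\big)=\frac d{dt}\Big|_{t=0}E_\ve(u^t).
\]
Thus $u_\ve$ is a critical point of $E_\ve$.
\end{proof}

Together with Lemma \ref{lnd}, this proves Theorem \ref{tlm}.

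\begin{remark}
Theorem \ref{tmain} also yields the existence results of \cite{lm} in degree one, for domains close to a disc and for a dense set of domains. Let $k=d_1=1$ and $f:=\varphi^{-1}$. By \eqref{what},
\[
\hW(f(z))=\pi\log\big((1-|z|^2)|f'(z)|\big).
\]
When $f=\mathrm{Id}$, the origin is a nondegenerate critical point, and such a point persists for $f$ close to $\mathrm{Id}$. For a general $f$ and small $\lambda\in\C$, define $f_\lambda$ by $f_\lambda(0)=f(0)$ and $f_\lambda'(z)=e^{\lambda z}f'(z)$. These maps tend to $f$ in $C^{1,\beta}(\overline\D)$ as $\lambda\to0$, so they are conformal representations for small $\lambda$. Replacing $f$ by $f_\lambda$ adds $\pi\operatorname{Re}(\lambda z)$ to the function above. By Sard's theorem, for almost every $\lambda$ all its critical points are nondegenerate. At least one exists, since the function tends to $-\infty$ as $|z|\to1$.
\end{remark}

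\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We prove Proposition \ref{pen}. The arguments are known: Lemma \ref{ldisc} is a simple case of the construction of Jerrard \cite{jer} (see also Sandier \cite{san}), and the comparison in the cores is in the spirit of \cite{bbh}, \cite{lx}, \cite{ap}.

Call $s\in(\rho,4\rho)$ a {\it good radius} for $v$ if $|v-u_*|<1/2$ on all the circles $C(a_j^0,s)$. In that case, on $C(a_j^0,s)$ we have $|v|>1/2$ and $v$ has degree $d_j$. Since $H^1\subset L^\infty$ on circles, Fubini's theorem and Chebyshev's inequality provide $\delta>0$ such that, whenever
\begin{equation}\label{close}
\|v-u_*\|_{H^1(\omega)}\le2\delta,
\end{equation}
the radii which are not good form a set of measure less than $\rho/2$. This fixes $\delta$. We set
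\[
\Lambda(s):=\pi\log\Big(1+\frac s{L\ve}\Big),\qquad L:=400.
\]
The function $\Lambda$ is concave and vanishes at $0$, hence it is subadditive.

\begin{lemma}\label{ldisc}
Let $v\in C^1(\overline\Om)$ satisfy \eqref{close}, and let $L\ve E_\ve(v)\le r\le\rho/4$. Then each $\D(a_j^0,5\rho)$ contains finitely many disjoint closed discs $D_i$ whose radii $r_i$ satisfy
\[
\sum_ir_i=r\qquad\text{and}\qquad E_\ve(v;D_i)\ge\Lambda(r_i).
\]
In particular, $E_\ve(v;\bigcup_iD_i)\ge\Lambda(r)$.
\end{lemma}

\begin{proof}
{\it Step 1.} Circles.\\
Let $\Gamma\subset\Om$ be a circle of radius $s\ge\ve$. Set $h:=(1-|v|)_+$ and $\mu:=\max_\Gamma h$. Then
\[
\mu^2\le\frac1{2\pi s}\int_\Gamma h^2+2\int_\Gamma h|\partial_\tau h|\le8\ve\int_\Gamma\Big(\frac12(\partial_\tau|v|)^2+\frac{(1-|v|^2)^2}{4\ve^2}\Big).
\]
If $\Gamma$ meets $\{|v|\le1/2\}$, it follows that
\begin{equation}\label{circ1}
\int_\Gamma e_\ve(v)\ge\frac1{32\ve}\ge\Lambda'(s).
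\end{equation}
If it does not, and $\deg(v,\Gamma)\neq0$, we add the energy of the phase and find
\begin{equation}\label{circ2}
\int_\Gamma e_\ve(v)\ge\frac{\mu^2}{8\ve}+\frac{\pi(1-\mu)^2}s\ge\frac\pi{s+8\pi\ve}\ge\Lambda'(s).
\end{equation}

\step{2}{The initial discs.}
Fix a good radius $s_0>3\rho$ and set $D:=\D(a_j^0,s_0)$. Call a component $O$ of $D\cap\{|v|<1/2\}$ {\it essential} if the Brouwer degree $\deg(v,O,0)$ is not zero. There are finitely many such components, since the zero set of $v$ in $D$ is compact. On a circle in $D$ where $|v|>1/2$, the degree of $v$ is the sum of the degrees of the essential components it encloses.

If $O$ is essential, then $v(O)=\D(0,1/2)$, so $E_\ve(v;O)\ge\int_O|\det Dv|\ge\pi/4$. Pick $x\in O$, and let $D_O=\overline\D(x,s)$, where $s\ge\ve$ is the smallest radius such that $O\subset D_O$. The circles $C(x,t)$, $\ve<t<\min(s,\rho)$, lie in $\Om$ and meet $O$. By \eqref{circ1},
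\[
\min(s,\rho)\le\ve+32\ve E_\ve(v;D_O\cap\Om)\le34\ve E_\ve(v;D_O\cap\Om)<\rho.
\]
Hence $s\le34\ve E_\ve(v;D_O)$.

By Vitali's lemma we may select disjoint discs among the $D_O$ whose triples cover all the essential components. We {\it merge} these triples: as long as two discs meet, we replace them by a disc that contains both and whose radius is the sum of their radii. The result is a family of disjoint closed discs $D_i$ that cover the essential components, with $\ve\le r_i\le102\ve E_\ve(v;D_i)$. In particular, $\sum r_i<r$ and $E_\ve(v;D_i)\ge\pi r_i/(L\ve)\ge\Lambda(r_i)$. Here and below, all the discs meet $D$ and have radius at most $\rho/4$, so they lie in $\D(a_j^0,5\rho)$.

\step{3}{Growth.}
As long as $\sum r_i<r\le\rho/4$, there is a good radius $s\in(\rho,2\rho)$ such that $C(a_j^0,s)$ misses all the discs. Since $d_j\ne0$, this circle encloses a disc $D_i$ in which the essential components have nonzero total degree. Expand $D_i$ about its center until it touches another disc or until $\sum r_i=r$. The circles swept in this way lie in $D$, and each satisfies \eqref{circ1} or \eqref{circ2}. Thus the inequality $E_\ve(v;D_i)\ge\Lambda(r_i)$ persists.

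In case of contact, merge the discs and start again. Merging preserves $\sum r_i$ and, by subadditivity, the inequalities $E_\ve(v;D_i)\ge\Lambda(r_i)$. It also lowers the number of discs, so we reach $\sum r_i=r$ after finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pen} (i)]
Let $I(\ve):=\min\{E_\ve(w;\D);\ w(x)=x\text{ on }\so\}$. By scaling and conjugation, the least energy in a disc of radius $r$ with boundary datum $\alpha e^{\pm i\theta}$, $\alpha\in\so$, is $I(\ve/r)$. Extending a minimizer by $e^{i\theta}$, we get $I(\ve)\le I(\ve/r)+\pi\log(1/r)$ for $r<1$. Hence $I(\ve)+\pi\log\ve$ decreases to a limit $\gamma\in[-\infty,\infty)$ as $\ve\downarrow0$, and
\begin{equation}\label{gamma}
I(\ve/r)\ge\pi\log(r/\ve)+\gamma.
\end{equation}

Let $w_j$ be a minimizer in $\D(a_j^0,\sqrt\ve)$ with datum $e^{id_j\theta_j}$. By truncation, $|w_j|\le1$. Its energy is $O(|\log\ve|)$, so $\|\na w_j\|_{L^{3/2}}\to0$ by H\"older's inequality. With $H_j$ as in \eqref{loc}, set $\widetilde v_\ve:=e^{iH_j}w_j$ in $\D(a_j^0,\sqrt\ve)$, and $\widetilde v_\ve:=u_*$ outside these discs. This family is well prepared and lies in $\mathcal U$ for small $\ve$. By \eqref{prod} and \eqref{what},
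\[
E_\ve(\widetilde v_\ve)=k\pi|\log\ve|+k\big(I(\sqrt\ve)+\pi\log\sqrt\ve\big)+\hW(a^0)+o(1).
\]
By Lemma \ref{ldisc} and density, $E_\ve(\widetilde v_\ve)\ge k\Lambda(\rho/4)\ge k\pi|\log\ve|-C$. Therefore $\gamma$ is finite, and (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pen} (ii)]
We will not use the boundary condition. For fixed $\ve$, the quantities $e_\ve(v)$, $\cur(v)$ and $|v|^2$ depend continuously in $L^1$ on $v\in H^1$. By density, we may thus assume that $v_\ve\in C^1(\overline\Om)$ and that $v_\ve$ satisfies \eqref{close}.

\step{1}{Compactness.}
For small $\ve$, Lemma \ref{ldisc} applies to every $r\in[\sqrt\ve,\rho/4]$. The union $S_r$ of the $k$ families of discs has area at most $k\pi r^2$, and
\[
E_\ve(v_\ve;\Om\setminus S_r)\le c_\ve+C-k\Lambda(r)\le C(1+|\log r|).
\]
For $r<\sqrt\ve$, the last bound holds with $S_r:=\emptyset$. Hence the set $\{|\na v_\ve|>1/r\}$ has area at most $Cr^2(1+|\log r|)$ for all $r\le\rho/4$, and $\na v_\ve$ is bounded in $L^{3/2}$. In addition, $|v_\ve|^2\to1$ in $L^2$. Along a subsequence, $v_\ve\rightharpoonup v$ in $W^{1,3/2}(\Om)$, with $|v|=1$.

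\step{2}{Concentration.}
Fix $j$ and $r\le\rho/4$. Each of the other $k-1$ discs $\D(a_l^0,5\rho)$ carries an energy of at least $\Lambda(\rho/4)$. So the energy in $\D(a_j^0,5\rho)$ is at most $\pi|\log\ve|+C$, and the same bound holds for $\sum_i\Lambda(r_i)$. Taking exponentials,
\[
\frac C\ve\ge\prod_i\Big(1+\frac{r_i}{L\ve}\Big)\ge\frac1{2L^2\ve^2}\sum_ir_i(r-r_i)\ge\frac{r(r-\max_ir_i)}{2L^2\ve^2}.
\]
For small $\ve$, the largest disc therefore has radius in $[r/2,r]$ and energy at least $\Lambda(r/2)$.

Along a subsequence, the measures $e_\ve(v_\ve)\,dx/(\pi|\log\ve|)$ converge weakly on $\overline\D(a_j^0,5\rho)$ to a probability measure. By the above, for every small $r$ this measure gives full mass to a closed disc of radius $r$. It is thus a Dirac mass, at some point $b_j$. For fixed $r$ and small $\ve$, the largest disc must then lie in $\D(b_j,3r)$. Subtracting the energy of these $k$ discs and renaming $r$, we obtain
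\begin{equation}\label{out}
\limsup_{\ve\to0}E_\ve(v_\ve;\Om_r(b))\le k\pi\log\frac1r+C
\end{equation}
for all small $r$, with $C$ independent of $r$.

\step{3}{The energy away from the vortices.}
By \eqref{out}, $v\in H^1(\Om_r(b);\so)$ for small $r$. We use the following standard facts \cite{bm}. An $\so$-valued $H^1$ map has a curl-free current, whose circulation along almost every circle is $2\pi$ times the degree. If its degrees around the holes of the domain vanish, then it has a real phase in $H^1$.

Since $v$ satisfies \eqref{close}, it has degree $d_j\ne0$ on $C(a_j^0,s)$ for a set of radii $s<2\rho$ of positive measure. Hence $b_j\in\D(a_j^0,2\rho)$, and $v$ has degree $d_j$ around $b_j$. Thus $v=u_be^{i\psi}$, with $\psi\in H^1_{loc}$ away from the $b_j$. Since $\na\psi=\cur(v)-\cur(u_b)\in L^{3/2}(\Om)$ and points are removable, $\psi\in W^{1,3/2}(\Om)$.

Set $w_\ve:=\overline{u_b}\,v_\ve$. By \eqref{weak}, $\cur(w_\ve)\rightharpoonup\na\psi$ in $L^1(\Om_r(b))$. From \eqref{prod}, \eqref{what} and \eqref{orth}, we get for fixed $r$
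\begin{equation}\label{split}
E_\ve(v_\ve;\Om_r(b))=E_\ve(w_\ve;\Om_r(b))+k\pi\log\frac1r+\hW(b)+\eta(r)+o(1),
\end{equation}
where $\eta(r)\to0$ as $r\to0$. Comparing with \eqref{out}, we find
\begin{equation}\label{wbound}
\limsup_{\ve\to0}E_\ve(w_\ve;\Om_r(b))\le C,\qquad\text{with $C$ independent of $r$.}
\end{equation}

\step{4}{The energy of the cores.}
Fix $r_0>0$, and pass to a subsequence along which $E_\ve(v_\ve)-c_\ve-E_\ve(w_\ve;\Om_{r_0}(b))$ tends to its lower limit. We have to prove that this limit is at least $\hW(b)$.

Near $b_j$, with the notation \eqref{loc} for $u_b$, let $z_\ve:=e^{-id_j\theta_j}v_\ve=e^{iH_j}w_\ve$. By \eqref{wbound} and Fatou's lemma, the function $r\mapsto\liminf_{\ve\to0}\sum_j\int_{C(b_j,r)}e_\ve(z_\ve)$ is integrable near $0$. Given a small $\kappa>0$, we may thus find $r<\min(r_0,\kappa)$ and a further subsequence such that
\[
r\int_{C(b_j,r)}e_\ve(z_\ve)\le\kappa^2,\qquad\forall\,j.
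\]
On $C(b_j,r)$, the oscillation of $z_\ve$ is at most $C\kappa$, and at some point $|1-|z_\ve|^2|\le C\kappa\ve/r$. For $\ve<r$, we may therefore write $z_\ve=\alpha e^{\xi}$ on this circle, with $\alpha\in\so$, $\xi$ complex-valued and $|\xi|\le C\kappa$.

Extend $\xi$ as a constant along rays. In the annulus $r<|x-b_j|<2r$, consider the map $\alpha e^{t\xi}$, where $t:=2-|x-b_j|/r$. Since $|1-s^t|\le|1-s|$ for $s>0$ and $t\in[0,1]$, its energy is at most $C\kappa^2$. By \eqref{prod}, the energy of $\alpha e^{id_j\theta_j}e^{t\xi}$ in the annulus is at most $\pi\log2+C\kappa$. This map equals $v_\ve$ on the inner circle and $\alpha e^{id_j\theta_j}$ on the outer one. Using \eqref{gamma}, we obtain
\[
E_\ve(v_\ve;\D(b_j,r))\ge I\Big(\frac\ve{2r}\Big)-\pi\log2-C\kappa\ge\pi\log\frac r\ve+\gamma-C\kappa,
\]
where $C$ is an absolute constant. Adding these $k$ inequalities to \eqref{split} gives
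\[
E_\ve(v_\ve)-c_\ve-E_\ve(w_\ve;\Om_{r_0}(b))\ge\hW(b)+\eta(r)-Ck\kappa-o(1).
\]
We let $\ve\to0$ and then $\kappa\to0$, and obtain \eqref{lower}.
\end{proof}

\end{document}
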